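\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\alp}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\Zn}[1][n]{\Z_5^{#1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Sparse and almost sum-free sets in $\Zn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip = 16pt

\begin{abstract}
Sharpening results of Lev and Versteegen, Reiher and Zotova showed that a
sum-free subset of $\Zn$ of density greater than $28/125$ lies in two
opposite cosets of a subgroup of index $5$. We extend this, with the same
sharp constant, to sets which need not be dense or sum-free. It suffices that
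$A\seq\Zn$ be spread over the cosets of each subgroup of index at most $5^r$
as evenly as a set of density $28/125+\eps$ must be. Then the part of $A$
outside two opposite cosets has density $O(\eps^{-1}(\tau+\exp(-cr^{1/4})))$,
where $\tau$ is the probability that the sum of two elements of $A$ lies in
$A$. For large $n$, we also determine the least number of Schur triples in a
set not contained in two opposite cosets, for every size between
$28\cdot5^{n-3}+1$ and $2\cdot5^{n-1}+1$.
\end{abstract}

\maketitle

\section{Background and motivation.}

For a subset $A$ of a finite abelian group, let $T(A)$ be the number of
\emph{Schur triples} in $A$, that is, of triples $(x,y,z)\in A^3$ with
$x+y=z$. The set $A$ is \emph{sum-free} if $T(A)=0$. The maximum size of a
sum-free set is known in every finite abelian group \cite{b:gr}. For the
groups $\Z_p^n$, the sum-free sets of nearly maximum size were described by
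Davydov and Tombak \cite{b:dt} when $p=2$, by Lev \cite{b:l1} when $p=3$, and
by Reiher and Zotova \cite{b:rz1} when $p\ge11$ and $p\equiv2\pmod3$.

The largest sum-free subsets of $\Zn$ are the sets $(e+H)\cup(-e+H)$, where
$H$ is a subgroup of index $5$ and $e\notin H$. We call them \emph{coset
pairs}. Our starting point is the following stability theorem.

\begin{theorem}[Lev \cite{b:l2}]\label{t:lev}
Every sum-free set $A\seq\Zn$ with $|A|>\frac32\cdot5^{n-1}$ is contained in
a coset pair.
\end{theorem}

Versteegen \cite{b:v} replaced $\frac32$ with $\frac65$. He also exhibited a
$28$-element sum-free set $\Lambda\seq\Zn[3]$ not contained in a coset pair:
namely, $\Lambda:=\Lambda_0\cup(-\Lambda_0)$, where
$\Lambda_0:=(\{1\}\times X)\cup(\{2\}\times Y)$ and
\begin{equation}\label{e:XY}
  X:=(\{1,2\}\times\Z_5)\cup\{(0,1),(0,2)\},\qquad Y:=\{(0,0),(0,1)\}.
\end{equation}
As in \cite{b:rz2}, the inverse images of $\Lambda$ under surjective
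homomorphisms $\Zn\to\Zn[3]$ are called \emph{VL-sets}. They have density
  $$ \theta:=28/125, $$
and they turn out to be extremal.

\begin{theorem}[Reiher and Zotova \cite{b:rz2}]\label{t:rz}
Let $n\ge3$. Every sum-free set $A\seq\Zn$ with $|A|\ge28\cdot5^{n-3}$ either
is contained in a coset pair, or is a VL-set.
\end{theorem}

This settles the best constant in Theorem~\ref{t:lev}. In this note we keep
the best constant and remove both assumptions of the theorem: that $A$ is
large, and that it is sum-free.

The size of $A$ is replaced by a measure of how evenly $A$ is distributed.
For a nonempty set $A\seq G:=\Zn$ of density $\alp:=|A|/5^n$ and a subgroup
$V\le G$, let
\begin{equation}\label{e:energy}
  E_A(V):=[G:V]\sum_{g+V\in G/V}\Big(\frac{|A\cap(g+V)|}{|A|}\Big)^2
         =\sum_{\chi\in V^\perp}\big|\E_{a\in A}\,\chi(a)\big|^2,
\end{equation}
where $\E$ denotes averaging and $V^\perp$ is the group of characters trivial
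on $V$. We define the \emph{$r$-density} of $A$ by
  $$ d_r(A):=\min\{1/E_A(V)\colon [G:V]\le5^r\}. $$
Thus $1=d_0(A)\ge d_1(A)\ge\dotsb$, and $d_r(A)=\alp$ for all $r\ge n$. In
particular, the $r$-density is never smaller than the density, and it can be
much larger. If $A$ has density at most $K\alp$ in every coset of every
subgroup of index at most $5^r$ (so that $A$ is \emph{spread} in the sense of
Kelley and Meka \cite{b:km}), then $d_r(A)\ge1/K$, however small $\alp$ is.
In the other direction, if $N$ is a union of cosets of a subgroup of index at
most $5^r$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
  \Big(\frac{|A\cap N|}{|A|}\Big)^2\le\frac{|N|}{5^n\,d_r(A)}.
\end{equation}

We write $L(x):=1+\log(1/x)$ for $0<x\le1$. Our main result is as follows.

\begin{theorem}\label{t:main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge3$
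and $r\ge1$ be integers, and suppose that $A\seq\Zn$ is a set of density
$\alp>0$ with $d_r(A)\ge\frac{28}{125}-c$. Then there is a set $N$, which is
either a coset pair or a VL-set, such that
\begin{equation}\label{e:main}
  \frac{|A\stm N|}{5^n}\le C\Big(\frac{T(A)}{|A|^2}+\exp(-cR)\Big),
\end{equation}
where $R:=\max\{r^{1/4},\ r^{1/2}/L(\alp),\ \alp^2r\}$.
\end{theorem}

There is no upper bound on $r$. If $\alp\ge\theta-c$, then we can let
$r\to\infty$, and the exponential term disappears. Hence
Theorem~\ref{t:main} contains Theorems~\ref{t:lev} and~\ref{t:rz}. (It does
not give a new proof of them, as Theorem~\ref{t:rz} is one of our tools.) For
sum-free sets of arbitrary size, it yields a dichotomy.

\begin{corollary}\label{c:dich}
Let $n\ge3$ and $0<\eps\le1$, and suppose that $A\seq\Zn$ is a sum-free set
of density $\alp>0$. Then either all but at most $\eps|A|$ elements of $A$
lie in one coset pair or one VL-set, or $A$ has density greater than
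$(\frac{125}{28}+c)\alp$ in a coset of a subgroup of codimension
$O(L(\alp)^2L(\eps\alp)^2)$.
\end{corollary}

Above the threshold $\theta$, the VL-sets are not needed.

\begin{corollary}\label{c:pair}
Let $n,r\ge3$, and suppose that $A\seq\Zn$ is a nonempty set with
$d_r(A)>\theta$. Then there is a coset pair $N$ satisfying \eqref{e:main}
with $2C/(d_r(A)-\theta)$ in place of $C$. In particular, for every set
$A\seq\Zn$ with $|A|>28\cdot5^{n-3}$ there is a coset pair $N$ with
  $$ T(A)\ge\frac1{50C}\,\big(|A|-28\cdot5^{n-3}\big)\,|A\stm N|. $$
\end{corollary}

For large $n$, we can also say exactly how far sum-freeness can be relaxed
with the conclusion of Theorem~\ref{t:lev} left intact.

\begin{corollary}\label{c:exact}
Let $n$ be sufficiently large, and let $j$ be an integer with
$3\cdot5^{n-3}\le j\le5^{n-1}$. Among the sets $A\seq\Zn$ of size
$5^{n-1}+j+1$ not contained in a coset pair, the minimum of $T(A)$ is
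  $$ f(j):=2j+1+\max\{0,\,2j-5^{n-1}\}. $$
\end{corollary}

The endpoint $j=5^{n-1}$, where $A$ is too large to be sum-free, is a special
case of a theorem of Samotij and Sudakov \cite{b:ss}.

Three examples indicate the limits of Theorem~\ref{t:main}. The first shows
that its assumption is met by arbitrarily sparse sets, and that $\theta$ is
the correct threshold for these sets, too.

\begin{example}\label{x:sparse}
Let $\pi$ be a linear map from the field $\mathbb F_{5^k}$ onto $\Zn[j]$, let
$Q:=\{(x,\pi(x^2))\colon x\in\mathbb F_{5^k}\}$, and let $S\seq\Zn[3]$ be
nonempty and sum-free. Then $A:=S\times Q$ is a sum-free set of density
$5^{-j}|S|/125$. By the evaluation of Gauss sums, the average over $Q$ of a
non-principal character has modulus at most $5^{-k/2}$. Hence, for $r\ge3$,
  $$ 125/|S|\le1/d_r(A)\le125/|S|+5^{r-k}. $$
For $S=\Lambda$ and $k$ large, $d_r(A)$ is arbitrarily close to $\theta$,
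while every coset pair misses at least $|A|/28$ elements of $A$.
\end{example}

The second example shows that the exponential term cannot be dropped even for
sum-free sets of density about $\frac15$. For such sets $R$ is of order $r$,
and the term is best possible up to the constants.

\begin{example}\label{x:lev}
Let $H<\Zn$ have index $5$, let $e\notin H$, and form $S$ by choosing at
random one element from each pair $\{h,-h\}\seq H\stm\{0\}$. By
\cite[Example~1]{b:l2}, the set $A:=(e+S)\cup\{2e,-2e\}\cup(-e-S)$ is
sum-free and is not contained in a coset pair. By Hoeffding's inequality,
with high probability $|\E_{a\in A}\,\chi(a)|^2=O(n5^{-n})$ for all
$\chi\notin H^\perp$. Thus $d_r(A)=\frac25+o(1)$ for $r:=\lfloor n/2\rfloor$,
and by \eqref{e:cs}, the set $A$ is not contained in a VL-set either. The
left-hand side of \eqref{e:main} is therefore at least $5^{-2r-1}$.
\end{example}

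One might hope for an error term $\exp(-cr)$ at all densities. This is false:
the exponent $\frac14$ cannot be raised beyond $\frac12$. We have not been
able to determine its best value within these limits.

\begin{example}\label{x:half}
Fix a large constant $t$. Given $r\ge3$, let $\lambda:=r^{-1/2}/10$ and
$m:=\lceil t\lambda^{-3}\rceil$, and for $n\ge m$ define on $\Zn$ the
positive function
  $$ w(x):=\prod_{i=1}^m\big(1-2\lambda\cos(2\pi x_i/5)\big). $$
Then $\E w=1$, $\E_{x,y}w(x)w(y)w(x+y)=(1-2\lambda^3)^m\le\exp(-2t)$, and
$M:=\E w^2=(1+2\lambda^2)^m=\exp(O(t\sqrt r))$. A group of characters of rank
at most $r$ projects injectively to some set of at most $r$ coordinates, so
the sum of $|\hat w|^2$ over it is at most $(1+2\lambda^2)^r<1.03$.

Let $w':=\min\{w,100M\}$, so that $w'\le w$ and $\E w'\ge0.99$. Include each
$x\in\Zn$ in $A$ independently with probability $w'(x)/(100M)$. As
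$n\to\infty$, with high probability all Fourier coefficients of
$1_A-w'/(100M)$ are $o(1)$. Thus, for large $n$ we obtain a set with
  $$ d_r(A)\ge0.9,\qquad T(A)/|A|^2\le2\exp(-2t)\,\alp,\qquad
     \alp\ge\exp(-O(t\sqrt r)). $$
By \eqref{e:cs}, the left-hand side of \eqref{e:main} is at least $\alp/3$.
If $t$ is large in terms of $C$, this forces the last term of \eqref{e:main}
to be at least $\exp(-O(\sqrt r))$.
\end{example}

We prove Theorem~\ref{t:main} in the next section, and derive the corollaries
in Section~\ref{s:cor}.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The plan is to replace $A$ with a dense model, in the manner of Green's
transference argument \cite{b:g2}. The model is obtained by averaging $A$
over the cosets of a subgroup. The main work is to keep the codimension of
this subgroup polylogarithmic in $1/\alp$, and for this we use the method of
Kelley and Meka \cite{b:km}.

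Throughout, $G:=\Zn$. For real-valued functions on $G$ we write $\langle
f,g\rangle:=\E_xf(x)g(x)$, $\hat f(\chi):=\E_xf(x)\overline{\chi(x)}$, and
  $$ f*g(x):=\E_yf(y)g(x-y),\qquad f\circ g(x):=\E_yf(x+y)g(y). $$
The norms $\|\cdot\|_q$ are taken with respect to the uniform probability
measure. For a set $B$ of density $b>0$ we let $\mu_B:=b^{-1}1_B$. With this
notation,
  $$ E_A(V)=\|\mu_A*\mu_V\|_2^2=\E_{x\in V}\,\mu_A\circ\mu_A(x)\ge1. $$

Besides Theorem~\ref{t:rz}, we need the arithmetic removal lemma and Chang's
lemma.

\begin{theorem}[Green \cite{b:g1}]\label{t:removal}
For every $\eps>0$ there is $\delta>0$ such that any subset $B$ of a finite
abelian group $\Gamma$ with $T(B)\le\delta|\Gamma|^2$ can be made sum-free by
deleting at most $\eps|\Gamma|$ elements.
\end{theorem}

\begin{theorem}[Chang \cite{b:c}]\label{t:chang}
If $B\seq\Zn$ has density $b>0$, and $0<\lambda\le1$, then the characters
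$\chi$ with $|\hat\mu_B(\chi)|\ge\lambda$ generate a group of rank
$O(\lambda^{-2}L(b))$.
\end{theorem}

We deal with dense sets first.

\begin{lemma}\label{l:reps}
Every element outside a VL-set $N\seq G$ has at least $3\cdot5^{n-3}$ ordered
representations as a sum of two elements of $N$. Furthermore, if $N$ is a
coset pair or a VL-set, and $B\seq N$ has density at least
$\theta-\frac1{500}$, then
  $$ 1_B*1_B(x)+1_B\circ1_B(x)\ge\tfrac1{250},\qquad x\in G\stm N. $$
\end{lemma}

\begin{proof}
For the first assertion we can assume that $N=\Lambda$. By symmetry, it
suffices to consider the elements $(i,z)\notin\Lambda$ with $i\in\{0,1,2\}$
and $z=(z_1,z_2)\in\Zn[2]$. We use the notation \eqref{e:XY}.

If $i=0$, then $z$ has at least two representations in $X-X$, which give four
ordered representations of $(i,z)$. If $i=1$, then either $z_1\in\{3,4\}$ and
$z$ has two representations in $Y-X$, or $z\in\{0\}\times\{0,3,4\}$ lies in
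both $Y-X$ and $-Y-Y$. This gives at least four and three ordered
representations, respectively. If $i=2$, then either $z_1\ne0$ and $z$ has at
least four ordered representations in $X+X$, or $z\in\{0\}\times\{2,3,4\}$
lies in both $X+X$ and $-X-Y$, which gives at least three.

If $N$ is a VL-set, then the second assertion follows, since at most
$2|N\stm B|\le|G|/250$ representations involve an element of $N\stm B$. If
$N=(e+H)\cup(-e+H)$, then we write $B=(e+B_1)\cup(-e+B_2)$ with
$B_1,B_2\seq H$. An element of $\pm2e+H$ is a difference of two elements of
$B$ in at least $|B_1|+|B_2|-|H|$ ways, and an element of $H$ in at least
$2\max\{|B_1|,|B_2|\}-|H|$ ways. Both numbers are at least
$|B|-|H|\ge0.022|G|$.
\end{proof}

Next, we show that Theorem~\ref{t:rz} persists slightly below its threshold.
This is what makes the constants in Theorem~\ref{t:main} absolute.

\begin{proposition}\label{p:gap}
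There is a constant $c_0\in(0,\frac1{1000})$ such that for $n\ge3$, every
sum-free set $A\seq\Zn$ of density at least $\theta-c_0$ is contained in a
coset pair or in a VL-set.
\end{proposition}

\begin{proof}
Let $\gamma:=1/4000$ and $\eps:=\gamma^2/200$. Let $\lambda>0$ be
sufficiently small in terms of $\eps$, and set $k_0:=3+\lambda^{-2}$ and
$c_0:=\min\{\eps,5^{-k_0-1}\}$. It suffices to find a coset pair or a VL-set
$N$ with $|A\stm N|\le(\eps+\gamma)|G|$. Indeed, Lemma~\ref{l:reps} then
applies to $A\cap N$ and shows that every $x\notin N$ is a sum or a
difference of two elements of $A$, whence $x\notin A$.

At most $\lambda^{-2}$ characters satisfy $|\hat1_A(\chi)|\ge\lambda$. Choose
a subgroup $V$ of codimension $k\in[3,k_0]$ on which all of them are trivial,
and let $g:=1_A*\mu_V$. Since $T(A)=0$, Parseval's identity gives
  $$ \langle g*g,g\rangle\le\sum_{\chi\notin V^\perp}|\hat1_A(\chi)|^3
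                                                             \le\lambda. $$
Hence the set of cosets on which $g\ge\eps/2$ has at most
$8\lambda\eps^{-3}|G/V|^2$ Schur triples. Applying Theorem~\ref{t:removal} in
$G/V$, we obtain a sum-free set $\bar B\seq G/V$ whose inverse image
$B\seq G$ satisfies $|A\stm B|\le\eps|G|$. If $|B|\ge\theta|G|$, then
Theorem~\ref{t:rz} provides the required set $N\supseteq B$. Assume therefore
that $|B|<\theta|G|$, and consequently,
$|A\triangle B|\le(c_0+2\eps)|G|\le3\eps|G|$.

Choose uniformly at random a homomorphism $\sigma\colon G/V\to G$ which maps
every coset to one of its own elements. The set $A_\sigma:=\sigma^{-1}(A)$ is
sum-free. For $x\ne0$ the element $\sigma(x)$ is uniformly distributed in the
coset $x$, and $\sigma(x),\sigma(y)$ are independent whenever $x,y$ are
linearly independent. Since $A\cap V$ is sum-free, we have $g(0)\le\frac12$,
and so
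  $$ \E|A_\sigma|\ge(\theta-c_0)5^k-g(0)\ge\theta5^k-0.7. $$
The variable $Z:=|A_\sigma\triangle\bar B|$ is a sum of indicators indexed by
the nonzero elements of $G/V$, and each of them is independent of all but at
most four (itself included). Thus $\E Z\le3\eps5^k$ and
$\operatorname{Var}Z\le4\,\E Z\le12\eps5^k$. By Chebyshev's inequality, the
event $Z>\gamma5^k$ has probability at most
$48\eps\gamma^{-2}5^{-k}=0.24\cdot5^{-k}$. It therefore contributes at most
$0.24$ to $\E|A_\sigma|$.

It follows that there is $\sigma$ with $Z\le\gamma5^k$ and
$|A_\sigma|>\theta5^k-1$. As $\theta5^k$ is an integer, Theorem~\ref{t:rz}
shows that $A_\sigma$ is contained in a coset pair or a VL-set of $G/V$. The
inverse image $N\seq G$ of the latter satisfies $|B\stm N|\le\gamma|G|$,
whence $|A\stm N|\le(\eps+\gamma)|G|$.
\end{proof}

We now pass to sparse sets. The following lemma is due to Croot and Sisask
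\cite{b:cs}; we recall the short proof of the form that we need.

\begin{lemma}\label{l:cs}
Let $V$ be a finite abelian group, $B\seq V$ a set of density $b>0$, and
$g:=\mu_B*h$, where $h\colon V\to[0,1]$. For any $\ell\ge2$ and
$0<\lambda<1$, there is a set $D\seq V$ of density at least
$\exp(-O(\ell\lambda^{-2}L(b)))$ such that
$\|g(\cdot+t)-g\|_\ell\le\lambda$ for all $t\in D-D$.
\end{lemma}

\begin{proof}
For $y\in V^j$ let $g_y(x):=\frac1j\sum_ih(x-y_i)$, and call $y$ \emph{good}
if $\|g_y-g\|_\ell\le\lambda/2$. By Hoeffding's inequality,
$\E_{y\in B^j}|g_y(x)-g(x)|^\ell\le(O(\ell/j))^{\ell/2}$ for every $x$.
Hence, for a suitable $j=O(\ell\lambda^{-2})$, at least half of the tuples in
$B^j$ are good. By averaging, there is $y\in V^j$ such that the set $D$ of
those $t$ for which $y+(t,\dotsc,t)$ is good has density at least $b^j/2$.
For $t\in D$ we have $\|g(\cdot+t)-g_y\|_\ell\le\lambda/2$, and the triangle
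inequality completes the proof.
\end{proof}

The next proposition is the heart of the argument. For $V=G$, results of this
type are due to Kelley and Meka \cite{b:km}, and our proof follows their
scheme of positivity, sifting, and almost-periodicity, as presented by Bloom
and Sisask \cite{b:bs1}. We need a version for an arbitrary subgroup $V$, in
which a single subgroup $W$ serves all cosets of $V$ at once. In Step~4 we
use the idea of \cite{b:bs2} to estimate the Fourier tail against
$\mu_A\circ\mu_A$. The choice of the moment in Step~2 makes a bounded number
of convolutions sufficient there; for a related saving, obtained by iterated
sifting, see Raghavan \cite{b:r}.

\begin{proposition}\label{p:incr}
For every $\delta\in(0,1)$ there is a constant $C_\delta\ge1$ with the
following property. Let $P\seq A\seq G$ be nonempty sets of densities $\beta$
and $\alp$, respectively, and let $V\le G$. If
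\begin{equation}\label{e:irreg}
  \sum_{\chi\notin V^\perp}|\hat\mu_A(\chi)|^2\,|\hat\mu_P(\chi)|
                                                     \ge\delta E_A(V),
\end{equation}
then there is a subgroup $W\le V$ with $E_A(W)\ge(1+\delta/16)E_A(V)$ and
  $$ \dim(V/W)\le C_\delta\min\{L(\alp)^2L(\beta)^2,\ \alp^{-2}L(\beta)\}. $$
\end{proposition}

\begin{proof}
Write $E:=E_A(V)$. The implicit constants in this proof may depend on
$\delta$.

Since $\sum_\chi|\hat\mu_A(\chi)|^2=1/\alp$, the characters with
$|\hat\mu_P(\chi)|<\delta\alp/2$ contribute at most $\delta/2\le\delta E/2$
to the sum in \eqref{e:irreg}. Intersecting $V$ with the kernels of all other
characters, we obtain a subgroup $W$ with $E_A(W)\ge(1+\delta/2)E$. By
Theorem~\ref{t:chang} we have $\dim(V/W)=O(\alp^{-2}L(\beta))$. It remains to
construct a subgroup with the required increment and with
$\dim(V/W)=O(L(\alp)^2L(\beta)^2)$.

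Let $F$ be the restriction of $E^{-1}\mu_A\circ\mu_A$ to $V$. Then
$0\le F\le1/\alp$, the Fourier coefficients of $F$ are nonnegative, and the
average of $F$ over any subgroup $W\le V$ is $E_A(W)/E$. Put
$M_j:=\E_{x\in V}F(x)^j$ and $\rho_j:=M_{j+1}/M_j$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{e:rho}
  1=\rho_0\le\rho_1\le\rho_2\le\dotsb\le1/\alp.
\end{equation}

\smallskip\noindent\emph{Step 1: a large moment.}
Consider on $G$ the functions
  $$ u:=E^{-1}\sum_{\chi\notin V^\perp}|\hat\mu_A(\chi)|^2\chi,\qquad
     v:=E^{-1}\sum_{\chi\notin V^\perp}\zeta_\chi|\hat\mu_A(\chi)|^2\chi, $$
where the numbers $\zeta_\chi$ of modulus $1$ are chosen so that
$\zeta_\chi\E_{x\in P}\chi(x)=|\hat\mu_P(\chi)|$. The function $u$ is real,
and $u=F-1$ on $V$. Let $q$ be the least positive even integer with
$2^q\ge1/\beta$. By \eqref{e:irreg} and H\"older's inequality,
  $$ \delta\le\E_{x\in P}\,v(x)\le\beta^{-1/q}\|v\|_q\le2\|u\|_q; $$
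here $\|v\|_q\le\|u\|_q$ follows by expanding the $q$th powers of both norms
in terms of the Fourier coefficients. Every power of $u$ has nonnegative
Fourier coefficients, whence
  $$ \E_{x\in V}\,u(x)^j=\sum_{\chi\in V^\perp}\widehat{u^j}(\chi)
                         \ge\E_{x\in G}\,u(x)^j\ge0,\qquad j\ge0. $$
With $s:=\lceil4/\delta\rceil\le5/\delta$, the binomial theorem now gives
  $$ M_{sq}=\E_{x\in V}(1+u(x))^{sq}\ge\binom{sq}q\Big(\frac\delta2\Big)^q
                                 \ge\Big(\frac{s\delta}2\Big)^q\ge2^q. $$
As $M_{sq}=\rho_0\dotsm\rho_{sq-1}$, we conclude that
$\rho_{sq}\ge2^{1/s}\ge1+\delta/8$.

\smallskip\noindent\emph{Step 2: a moment at which $F$ is concentrated.}
Let $\eta:=\delta/128$. By \eqref{e:rho}, and since $L(\alp)\le L(\beta)$,
there is an integer $m>sq$ with $m=O(L(\beta))$ and
$\rho_m\le(1+\eta^2)\rho_{m-1}$. Put $\rho:=\rho_m\ge1+\delta/8$ and
$h:=\min\{F/\rho,1\}$. Denote by $\E'$ the average over $V$ with the weight
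$F^m/M_m$. Wherever $F>0$ we have $(1-h)^2\le F/\rho+\rho/F-2$, and the
$\E'$-average of the right-hand side is $\rho_m/\rho_{m-1}-1\le\eta^2$. Thus
\begin{equation}\label{e:tilt}
  \E'F=\rho\qquad\text{and}\qquad\E'(1-h)\le\eta.
\end{equation}

\smallskip\noindent\emph{Step 3: sifting.}
For $z\in G^m$ let $B_z:=V\cap(A-z_1)\cap\dotsb\cap(A-z_m)$ and
$b_z:=|B_z|/|V|$. Given $x,y\in V$, the proportion of those $z$ with
$x,y\in B_z$ is $(\alp^2EF(x-y))^m$. In particular,
$\E_zb_z^2=(\alp^2E)^mM_m\ge\alp^{2m}$. Moreover, if $z$ is chosen with
probability proportional to $b_z^2$, and then $x,y\in B_z$ are chosen
independently and uniformly, then $x-y$ is distributed on $V$ with the weight
$F^m/M_m$. For $z$ chosen in this way, the event $b_z<\alp^m/2$ has
probability at most $\frac14$. Applying Markov's inequality to both parts of
\eqref{e:tilt}, we find a set $B=B_z$ of density $b\ge\alp^m/2$ in $V$ with
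\begin{equation}\label{e:sift}
  \E_{x,y\in B}F(x-y)\le4\rho\qquad\text{and}\qquad
  \E_{x,y\in B}h(x-y)\ge1-4\eta.
\end{equation}
Notice that $L(b)=O(L(\alp)L(\beta))$.

\smallskip\noindent\emph{Step 4: passing to a subgroup.}
In this step $V$ is the ambient group. Fix an integer $k=O(1)$ with
$4^{1-k}\le\eta$, and apply Lemma~\ref{l:cs} with $\ell:=2L(b)$ and
$\lambda:=\eta/k$. We obtain a set $D$ of density at least
$\exp(-O(L(b)^2))$ such that $g:=\mu_B*h$ satisfies
$\|g(\cdot+t)-g\|_\ell\le\eta$ whenever $t$ is a sum of $k$ elements of
$D-D$. For every such $t$, H\"older's inequality gives
$\E_{x\in B}|g(x+t)-g(x)|\le b^{-1/\ell}\eta\le2\eta$. Therefore, by
\eqref{e:sift},
  $$ \E_{x,y\in B}F(x-y+t)\ge\rho\,\E_{x\in B}\,g(x+t)\ge(1-6\eta)\rho. $$
Averaging over $t=\sum_{i=1}^k(t_i-t_i')$ with $t_i,t_i'\in D$, we get
  $$ \sum_{\psi\in\widehat V}\hat F(\psi)\,|\hat\mu_B(\psi)|^2\,
                            |\hat\mu_D(\psi)|^{2k}\ge(1-6\eta)\rho. $$
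On the other hand, the first inequality in \eqref{e:sift} says that
$\sum_\psi\hat F(\psi)|\hat\mu_B(\psi)|^2\le4\rho$. Hence the characters with
$|\hat\mu_D(\psi)|<\frac12$ contribute at most $4^{1-k}\rho\le\eta\rho$ to
the displayed sum. Let $W\le V$ be the common kernel of the remaining
characters. By Theorem~\ref{t:chang} we have
$\dim(V/W)=O(L(b)^2)=O(L(\alp)^2L(\beta)^2)$, and
  $$ \frac{E_A(W)}E=\sum_{\psi\in W^\perp}\hat F(\psi)
     \ge(1-7\eta)\Big(1+\frac\delta8\Big)\ge1+\frac\delta{16}, $$
as required.
\end{proof}

We can now construct the dense model and read off the structure of $A$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\eta:=c_0/4$, with $c_0$ as in Proposition~\ref{p:gap}. Using
Theorem~\ref{t:removal}, fix $0<\delta\le\eta^2/5000$, independent of $n$,
such that every set $B\seq G$ with $T(B)\le6\delta\eta^{-3}|G|^2$ can be made
sum-free by deleting at most $\eta|G|$ elements. Fix an integer $J$ with
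$(1+\delta/16)^J>5$, and let
  $$ c:=\min\{\eta,\,1/(JC_\delta)\},\qquad C:=1/\delta. $$

Write $\tau:=T(A)/|A|^2$ and $\beta_0:=\exp(1-cR)$. If $\alp<\beta_0$ or
$\tau\ge\delta\alp$, then \eqref{e:main} holds for any $N$. We therefore
assume that $\alp\ge\beta_0$ and $\tau<\delta\alp$. Then
$L(\alp)\le L(\beta_0)=cR$, and considering the three possible values of $R$,
we see that
  $$ \min\{L(\alp)^2L(\beta_0)^2,\ \alp^{-2}L(\beta_0)\}\le cr. $$

Start with $V=G$. As long as some set $P\seq A$ of density at least $\beta_0$
satisfies \eqref{e:irreg}, replace $V$ with the subgroup $W$ of
Proposition~\ref{p:incr}. After $J$ steps we would have a subgroup of
codimension at most $JC_\delta cr\le r$ with $E_A(V)>5$, contrary to
$d_r(A)\ge\theta-c>\frac15$. Thus the process stops earlier, at a subgroup
$V$ with $E_A(V)\le1/d_r(A)<5$.

Let $\mu:=\mu_A$ and $\nu:=\mu*\mu_V$. The transform $\hat\nu$ agrees with
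$\hat\mu$ on $V^\perp$ and vanishes elsewhere. For a set $P\seq A$ of density
$\beta\ge\beta_0$, each of $\langle\mu*\mu,\mu_P\rangle$ and
$\langle\mu\circ\mu,\mu_P\rangle$ is at most
$T(A)/(\alp^2\beta|G|^2)=\tau/\beta$. Since \eqref{e:irreg} fails, replacing
$\mu$ with $\nu$ changes these quantities by at most $5\delta$. Consequently,
\begin{equation}\label{e:count}
  \max\{\langle\nu*\nu,\mu_P\rangle,\ \langle\nu\circ\nu,\mu_P\rangle\}
                                                 \le\tau/\beta+5\delta.
\end{equation}

We use \eqref{e:count} twice. First, taking $P=A$ and observing that
$\nu*\nu$ is constant on the cosets of $V$, we get
$\langle\nu*\nu,\nu\rangle=\langle\nu*\nu,\mu\rangle\le6\delta$. Hence the
set $B_0:=\{x\in G\colon\nu(x)\ge\eta\}$ satisfies
$T(B_0)\le6\delta\eta^{-3}|G|^2$. Since $\langle\nu,1_{B_0}\rangle\ge1-\eta$
and $\|\nu\|_2^2\le1/d_r(A)$, the density of $B_0$ is at least
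$(1-\eta)^2d_r(A)\ge\theta-3\eta$. By the choice of $\delta$, there is a
sum-free set $B\seq B_0$ of density at least $\theta-4\eta=\theta-c_0$. By
Proposition~\ref{p:gap}, it is contained in a coset pair or a VL-set $N$. As
$\nu\ge\eta1_B$, Lemma~\ref{l:reps} yields
\begin{equation}\label{e:outside}
  \nu*\nu(x)+\nu\circ\nu(x)\ge\eta^2/250\ge20\delta,\qquad x\in G\stm N.
\end{equation}

Second, let $P:=A\stm N$, and let $\beta$ be its density. If $\beta<\beta_0$,
then \eqref{e:main} holds. Otherwise, \eqref{e:count} and \eqref{e:outside}
give $20\delta\le2\tau/\beta+10\delta$. Thus $\beta\le\tau/\delta$, and
\eqref{e:main} holds again.
\end{proof}

\section{Proofs of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:dich}]
Choose an integer $r=O(L(\alp)^2L(\eps\alp)^2)$ such that
$C\exp(-cr^{1/2}/L(\alp))\le\eps\alp$. If $d_r(A)\ge\theta-c$, then
Theorem~\ref{t:main} gives the first alternative. Otherwise there is a
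subgroup $V$ of codimension at most $r$ with
$E_A(V)>1/(\theta-c)>1/\theta+c$. By \eqref{e:energy}, the density of $A$ in
some coset of $V$ is at least $\alp E_A(V)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pair}]
If the set $N$ of Theorem~\ref{t:main} is a VL-set, then by \eqref{e:cs},
  $$ |A\cap N|/|A|\le\sqrt{\theta/d_r(A)}\le1-(d_r(A)-\theta)/2. $$
Thus $|A|\le2|A\stm N|/(d_r(A)-\theta)$, and any coset pair satisfies the
required estimate. For the second assertion, let $r\to\infty$ and use
$\alp>\frac15$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exact}]
We first consider the sets $B\cup\{x\}$, where $B=(e+B_1)\cup(-e+B_2)$ is
contained in a coset pair $N=(e+H)\cup(-e+H)$ and $x\notin N$. We claim that
if $|B|=|H|+i$ with $1\le i\le|H|$, then
\begin{equation}\label{e:one}
  T(B\cup\{x\})\ge f(i).
\end{equation}
If $x\in H$, then $x$ is a difference of two elements of $B$ in at least
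$(2|B_1|-|H|)+(2|B_2|-|H|)=2i$ ways, so that $T(B\cup\{x\})\ge4i\ge f(i)$.
Otherwise we can choose $e$ so that $x=2e$, and then
  $$ T(B\cup\{x\})=2|B_1\cap B_2|+|B_1\cap(-B_1)|+1_{B_2}(0). $$
Here $|B_1\cap B_2|\ge i$ and $|B_1\cap(-B_1)|\ge2|B_1|-|H|\ge2i-|H|$, which
proves \eqref{e:one} if $0\in B_2$. If $0\notin B_1\cup B_2$, then
\eqref{e:one} follows from $|B_1\cap B_2|\ge i+1$. Finally, if
$0\in B_1\stm B_2$, then $|B_1|\ge i+1$, and \eqref{e:one} follows from
$|B_1\cap(-B_1)|\ge\max\{1,2i+2-|H|\}$.

Equality holds in \eqref{e:one} for $x=2e$, $B_2=H$, and an $i$-element set
$B_1$ such that either $B_1$ or $H\stm B_1$ is disjoint from its negative.
The resulting set is not sum-free, and so is not contained in a coset pair.
Taking $i=j$, we see that the minimum in question is at most $f(j)$.

Now suppose that $A$ has size $5^{n-1}+j+1$, is not contained in a coset
pair, and satisfies $T(A)<f(j)\le5^n$. Theorem~\ref{t:main} with $r\to\infty$
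gives a coset pair or a VL-set $N$ with $t:=|A\stm N|\le25C$. In either case
$t\ge1$, as $A$ is larger than a VL-set.

If $N$ is a coset pair, then we apply \eqref{e:one} to $B=A\cap N$ and each
$x\in A\stm N$. For large $n$ this gives
  $$ T(A)\ge tf(j-t+1)\ge t\big(f(j)-4(t-1)\big)\ge f(j), $$
a contradiction. If $N$ is a VL-set, then $|N\stm A|<t$ and
$j<3\cdot5^{n-3}+t$. By Lemma~\ref{l:reps}, and since $N=-N$, an element of
$A\stm N$ occupies each of the three positions in at least $3\cdot5^{n-3}-2t$
Schur triples with the other two entries in $A\cap N$. For large $n$ we
obtain $T(A)\ge9\cdot5^{n-3}-6t>2j+1=f(j)$, a contradiction again.
\end{proof}

\end{document}
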